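\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Stability of the 1D screened Vlasov--Poisson equation]
{A short proof of nonlinear stability for the one dimensional screened Vlasov--Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei proved that small Gevrey-2 data for the screened Vlasov--Poisson equation on $\R\times\R$ yield global solutions, and that the $n$-th derivative of the density is $O((t+1)^{-n-1})$. We give a short proof with the same constants. The solution is viewed as a superposition of expanding pressureless fluids, whose velocities and densities are estimated by two inductions based on the Leibniz rule.
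\end{abstract}
\maketitle

\section{Introduction}
We consider the screened Vlasov--Poisson (or Vlasov--Yukawa) system for $f=f(x,v,t)$, with $x,v\in\R$ and $t\geq0$:
\begin{equation}\label{VY}
\partial_tf+v\partial_xf+E\partial_vf=0,\quad E=-q\partial_x\phi,\quad
(1-\partial_x^2)\phi=\rho=\int_\R f\dd v .
\end{equation}
The sign $q=\pm1$ is arbitrary, and $\phi=G*\rho$ with $G(x)=\frac12\mathrm e^{-|x|}$. By a solution we mean a $C^1$ function $f$ that is continuous in $t$ with values in $L^1(\R^2)$ and whose density is bounded on compact time intervals.

In dimensions two and higher, the stability of vacuum was established in \cite{CHL,D,IRW}. In dimension one, Iacobelli, Rossi and Widmayer \cite{IRW} controlled small analytic solutions on a long time interval, and Wei \cite{W} then obtained the following global result. Our aim is to give a simpler proof of it.

\begin{theorem}\label{thm}
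Let $f_0\in W^{1,1}(\R\times\R)$ be smooth, and suppose that
\begin{equation}\label{data}
\|(\partial_x+\partial_v)^{n+1}f_0\|_{L^1_{x,v}}\leq (n!)^2/10^4\quad\text{for all integers } n\geq0.
\end{equation}
Then \eqref{VY} has a unique solution with $f(\cdot,\cdot,0)=f_0$. It exists for all $t\geq0$, and
\begin{equation}\label{decay}
|\partial_x^n\rho(x,t)|\leq 3^n(n!)^2(t+1)^{-n-1}/10^3\quad\text{for all } x\in\R,\ t\geq0,\ n\geq0.
\end{equation}
\end{theorem}

We comment on the relation to earlier work.
\begin{itemize}
\item This is \cite[Theorem 1.1]{W}, except that $f_0\in W^{4,1}$ is assumed there. From \cite{W} we keep the decomposition of the data along the lines $x-v=a$, the function $\gamma$ below with its comparison argument, the two bounds in \eqref{ell}, and the idea of a weight that changes behavior at $t\sim n^2$.

\item In \cite{W} each piece of the decomposition is expressed through a two-point boundary value problem for the characteristics, and is differentiated by the Fa\`a di Bruno formula. We use instead the evolution equations that the pieces satisfy. These are quadratic, so the Leibniz rule suffices. We also define the weight by its growth rate, which makes every time integration immediate. The Green function estimates, the sums over partitions and the case analysis of weighted integrals in \cite{W} are then not needed.

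\item Writing a Vlasov equation as a family of pressureless fluids is a classical device; see Zakharov \cite{Z}, Grenier \cite{G} and the systematic account \cite{BEH}. The stabilizing effect of an expanding velocity field is familiar from Grassin and Serre \cite{GS}; see \cite{BDDN} for fluids with screened interactions. Huang \cite{H} uses a forced Burgers equation, with a one-sided bound on the gradient, for the one dimensional Vlasov--Poisson system in a repulsive harmonic potential. No result from any of these papers, or from \cite{W}, is assumed below.
\end{itemize}

Free streaming shows how \eqref{data} produces decay. If $E=0$, the particles that start on the line $x-v=a$ form a fluid with velocity and density
\[
u=\frac{x-a}{t+1},\qquad \sigma=\frac1{t+1}f_0\Big(\frac{x+ta}{t+1},\frac{x-a}{t+1}\Big),
\]
and $\rho=\int\sigma\dd a$. Each $x$-derivative of $\sigma$ acts on $f_0$ as $(t+1)^{-1}(\partial_x+\partial_v)$. We shall see that these fluids keep expanding under the self-consistent field.

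As in \cite{BD,W}, the solution is obtained by iterating on the density. Given $\rho$, set $E=-q\partial_xG*\rho$ and let $\Phi_t$ be the flow of $\dot x=v$, $\dot v=E(x,t)$. Put
\begin{equation}\label{lin}
f(\cdot,\cdot,t)=f_0\circ\Phi_t^{-1},\qquad \rho_*=\int_\R f\dd v .
\end{equation}
Throughout, $\|\cdot\|$ is the supremum norm in $x$, and
\[
\eps=\tfrac12\cdot10^{-4},\qquad \gamma(t)=1+0.99\,t+0.01\ln(t+1).
\]
Thus $\gamma(0)=\gamma'(0)=1$, $\gamma'\geq0.99$, $\gamma\geq0.99(t+1)$ and $-\gamma''=0.01(t+1)^{-2}$. Our weights are
\begin{equation}\label{weights}
A_n(t)=\exp\int_0^t\omega_n(s)\dd s,\qquad
\omega_n=\min\Big\{\frac1{9\gamma^{1/2}},\ \frac{(n+1)^2}{4\gamma^{3/2}}\Big\}.
\end{equation}
Let $\K$ be the set of $\rho\in C([0,\infty);L^1(\R))$ that are smooth in $x$ and satisfy $\|\rho(t)\|_{L^1}\leq\|f_0\|_{L^1}$ and
\begin{equation}\label{boot}
\|\partial_x^n\rho(t)\|\leq\frac{\eps\,(n!)^2A_n(t)}{\gamma(t)^{n+1}}\quad\text{for all } n\geq0,\ t\geq0.
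\end{equation}
For $\rho\in\K$, the field $E$ is continuous in $t$ with values in $L^\infty$, and each $\partial_x^nE$ is bounded on compact time intervals. By interpolation, each $\partial_x^nE$ is continuous in $(x,t)$. Hence $\Phi_t$ is a smooth area-preserving diffeomorphism of $\R^2$, and its derivatives of all orders are $C^1$ in $(x,v,t)$.

\begin{proposition}\label{prop}
Let $f_0$ be as in Theorem \ref{thm}. If $\rho\in\K$, then $\rho_*$ is smooth in $x$ and satisfies \eqref{boot}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\rho\in\K$. The function $f$ in \eqref{lin} is $C^1$ and has constant $L^1$ norm, so it is continuous in $t$ with values in $L^1$. With Proposition \ref{prop}, this gives $\rho_*\in\K$. Since $|\partial_xE|\leq1$ by Lemma \ref{field} below, we have $|\nabla\Phi_t^{-1}|\leq\mathrm e^t$. Therefore $\|\partial_vf(t)\|_{L^1}\leq M\mathrm e^t$, where $M=\|\nabla f_0\|_{L^1}$.

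Let $\tilde E,\tilde f$ correspond to a second density $\tilde\rho\in\K$. Then
\[
(\partial_t+v\partial_x+\tilde E\partial_v)(f-\tilde f)=(\tilde E-E)\partial_vf,\qquad
\|E-\tilde E\|\leq\tfrac12\|\rho-\tilde\rho\|_{L^1}.
\]
Integrating along the area-preserving flow of $\tilde E$, we get
\begin{equation}\label{diff}
\|(\rho_*-\tilde\rho_*)(t)\|_{L^1}\leq\|(f-\tilde f)(t)\|_{L^1}
\leq\frac12\int_0^tM\mathrm e^s\|(\rho-\tilde\rho)(s)\|_{L^1}\dd s .
\end{equation}
So $\rho\mapsto\rho_*$ is a contraction, with constant $1/2$, for the distance
\[
\sup_{t\geq0}\ \exp(-M\mathrm e^t)\,\|(\rho-\tilde\rho)(t)\|_{L^1}.
\]
The set $\K$ contains $0$, and it is complete because \eqref{boot} is preserved under limits in the sense of distributions. The fixed point gives a global solution of \eqref{VY}. The field of any other solution $\tilde f$ is Lipschitz in $x$, so \eqref{diff} still holds, and Gronwall's inequality gives $\tilde f=f$. Finally, \eqref{decay} follows from \eqref{boot} and Lemma \ref{wt}(i), since
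\[
\frac{\eps A_n}{\gamma^{n+1}}\leq\eps\Big(\frac{2}{0.99(t+1)}\Big)^{n+1}\leq\frac{3^n}{10^3(t+1)^{n+1}}.\qedhere
\]
\end{proof}

To prove Proposition \ref{prop}, we follow the particles that start on the line $x-v=a$. Write
\[
(X,V)(y,a,t)=\Phi_t(y,y-a),\qquad J=\partial_yX .
\]
Lemma \ref{streams} shows that $J\geq1$. We can therefore define $u(x,a,t)$ and $\sigma(x,a,t)$ by
\begin{equation}\label{def}
u(X,a,t)=V,\qquad \sigma(X,a,t)=f_0(y,y-a)/J .
\end{equation}
The same lemma shows that they solve the pressureless Euler equations
\begin{equation}\label{euler}
\begin{aligned}
\partial_tu+u\partial_xu&=E,&\qquad u(x,a,0)&=x-a,\\
\partial_t\sigma+\partial_x(u\sigma)&=0,&\qquad \sigma(x,a,0)&=f_0(x,x-a),
\end{aligned}
\end{equation}
and that
\begin{equation}\label{rep}
\rho_*(x,t)=\int_\R\sigma(x,a,t)\dd a .
\end{equation}
In Section \ref{sec3} we estimate $u$ and then $\sigma$, using the two properties of $A_n$ proved in Section \ref{sec2}.

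\section{Estimate for the weight functions}\label{sec2}
In Gevrey-2 norms, the Leibniz rule for \eqref{euler} produces the coefficients
\[
c_{n,j}=\binom{n+1}{j+1}\binom nj^{-2},\qquad 1\leq j\leq n .
\]
By \eqref{weights}, $A_n'=\omega_nA_n$, $\omega_n$ is nondecreasing in $n$, and $\gamma^2\omega_n$ is nondecreasing in $t$. The same formulas give $\omega_{-1}=0$ and $A_{-1}=1$.

\begin{lemma}\label{wt}
For all $t\geq0$ and $n\geq0$,
\begin{enumerate}
\item[(i)] $A_{n-1}\leq A_n\leq2A_{n-1}$, and hence $1\leq A_n\leq2^{n+1}$;
\item[(ii)] $\sum_{j=1}^nc_{n,j}A_jA_{n-j}\leq30A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard $\omega_n$ as a function of the variable $\gamma\in(0,\infty)$. The two terms of the minimum agree at $\gamma=\frac94(n+1)^2$, and integrating on both sides of this point gives $\int_0^\infty\omega_n\dd\gamma=\frac23(n+1)$. Since $\omega_n\geq\omega_{n-1}$ and $\gamma'\geq0.99$,
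\[
0\leq\ln\frac{A_n}{A_{n-1}}\leq\frac1{0.99}\int_0^\infty(\omega_n-\omega_{n-1})\dd\gamma=\frac2{2.97}<\ln2 .
\]

(ii) Let $m=\min\{j,n-j\}$. By (i), $A_jA_{n-j}\leq2^{m+1}A_n$. If $m\geq1$, then
\[
\frac1{c_{n,j}}=\frac{j+1}{n+1}\binom nj\geq\binom{n-1}{j-1}\geq\binom{2m-1}{m-1}=\prod_{i=2}^m\Big(4-\frac2i\Big)\geq3^{m-1}.
\]
The value $m=0$ occurs only for $j=n$, where $c_{n,n}=1\leq3$. Every other value of $m$ occurs at most twice. The sum is therefore at most $6A_n\big(1+2\sum_{m\geq1}(2/3)^m\big)=30A_n$.
\end{proof}

\section{Estimate of the velocities and the densities}\label{sec3}
Fix $\rho\in\K$. We begin with the field; the rate $\omega_n$ was chosen to match the bound obtained here.

\begin{lemma}\label{field}
We have $\|\partial_xE\|\leq-\gamma''/\gamma\leq1$, and for $n\geq1$,
\[
\frac{\gamma^{n+2}}{(n!)^2}\|\partial_x^{n+1}E\|\leq\frac{\gamma^2\omega_n^2A_n}{120}.
\]
\end{lemma}

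\begin{proof}
Since $\partial_x^{n+2}\phi=G*\partial_x^n\rho-\partial_x^n\rho=G*\partial_x^{n+2}\rho$ and $\|G\|_{L^1}=1$,
\begin{equation}\label{ell}
\|\partial_x^{n+1}E\|\leq\min\big\{2\|\partial_x^n\rho\|,\ \|\partial_x^{n+2}\rho\|\big\}.
\end{equation}
For $n=0$, \eqref{boot} and $A_2\leq8$ give $\|\partial_xE\|\leq32\eps\gamma^{-3}\leq0.01(t+1)^{-2}\gamma^{-1}=-\gamma''/\gamma$. For $n\geq1$ we use \eqref{boot}, $A_{n+2}\leq4A_n$ and $2(n+2)\leq3(n+1)$ to obtain
\[
\frac{\gamma^{n+2}}{(n!)^2}\|\partial_x^{n+1}E\|
\leq\eps A_n\min\Big\{2\gamma,\ \frac{9(n+1)^4}{\gamma}\Big\}\leq162\,\eps\,\gamma^2\omega_n^2A_n .
\]
The last step holds because $\gamma^2\omega_n^2=\min\{\gamma/81,\ (n+1)^4/(16\gamma)\}$. Finally, $162\,\eps=0.0081<1/120$.
\end{proof}

Next we show that every fluid expands at least as fast as $\gamma$. The first paragraph of the proof is the Sturm comparison used in \cite[Lemma 3.2(i)]{W}. We write $D=\partial_t+u\partial_x$.

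\begin{lemma}\label{streams}
We have $J\geq\gamma\geq1$, and the functions \eqref{def} satisfy \eqref{euler} and \eqref{rep}. Moreover, fix $a\in\R$ and $p\geq0$. If $h$ is $C^1$ and $(D+p\,\partial_xu)h=F$, then
\begin{equation}\label{transport}
\gamma(t)^p\|h(t)\|\leq\|h(0)\|+\int_0^t\gamma(s)^p\|F(s)\|\dd s .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_t^2J=(\partial_xE)(X,t)J$, with $J=\partial_tJ=1$ at $t=0$. As long as $J>0$, Lemma \ref{field} gives
\[
\partial_t(\gamma\,\partial_tJ-\gamma'J)=\big(\gamma\,(\partial_xE)(X,t)-\gamma''\big)J\geq0 .
\]
Since $\gamma\,\partial_tJ-\gamma'J$ vanishes at $t=0$, the ratio $J/\gamma$ is nondecreasing as long as $J>0$. Thus $J$ never vanishes, $J/\gamma$ is nondecreasing for all time, and $J\geq\gamma$.

Consequently $y\mapsto X$ is a diffeomorphism of $\R$. The functions $u,\sigma$ are well defined and smooth in $(x,a)$, and all their $(x,a)$-derivatives are $C^1$ in $(x,a,t)$. The operator $D$ is differentiation along $t\mapsto X$, and $(\partial_xu)(X,a,t)=\partial_yV/J=\partial_tJ/J$. Hence $Du=E$ and $D\sigma=-\sigma\,\partial_xu$, which is \eqref{euler}. In the same way,
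\[
\partial_t\big[J^ph(X,t)\big]=J^pF(X,t).
\]
Integrating, and using $J(s)/J(t)\leq\gamma(s)/\gamma(t)$ for $s\leq t$, we obtain \eqref{transport}.

The maps $(y,a)\mapsto(X,V)$ and $(y,a)\mapsto(X,a)$ are diffeomorphisms of $\R^2$, whose Jacobians have absolute values $1$ and $J$. So $(x,a)\mapsto(x,u)$ is a diffeomorphism, and $|\partial_au|(X,a,t)=1/J$. Therefore $\sigma=f(x,u,t)|\partial_au|$, and the substitution $v=u(x,a,t)$ gives \eqref{rep}. (Both integrals converge absolutely for every $x$, by the case $n=0$ of Lemma \ref{density}, whose proof does not use \eqref{rep}.)
\end{proof}

By \eqref{euler}, both $\sigma$ and $\partial_xu$ solve an equation of the form $\partial_tg+\partial_x(ug)=F$, with $F=0$ and $F=\partial_xE$ respectively. Applying $\partial_x^n$, we find
\begin{align}
\big(D+(n+1)\partial_xu\big)\partial_x^n\sigma
&=-\sum_{j=1}^{n}\binom{n+1}{j+1}\partial_x^{j+1}u\;\partial_x^{n-j}\sigma,\label{eqs}\\
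\big(D+(n+2)\partial_xu\big)\partial_x^{n+1}u
&=\partial_x^{n+1}E-\sum_{j=1}^{n-1}\binom{n+1}{j+1}\partial_x^{j+1}u\;\partial_x^{n-j+1}u.\label{equ}
\end{align}
Here $n\geq0$ in \eqref{eqs} and $n\geq1$ in \eqref{equ}, where the term $j=n$ has been moved to the left. The sum in each equation involves only lower derivatives of its unknown, so we can argue by induction on $n$.

\begin{lemma}\label{velocity}
For all $n\geq1$ and $t\geq0$,
\[
U_n(t):=\frac{\gamma^{n+2}}{(n!)^2}\sup_{a\in\R}\|\partial_x^{n+1}u(\cdot,a,t)\|\leq\frac{\gamma^2\omega_nA_n}{60}.
\]
\end{lemma}

\begin{proof}
Suppose that the bound holds for the indices $1,\dots,n-1$; for $n=1$ this assumes nothing. Apply \eqref{transport} to \eqref{equ} with $p=n+2$. Since $\partial_x^{n+1}u=0$ at $t=0$,
\[
U_n(t)\leq\int_0^t\Big(\frac{\gamma^{n+2}}{(n!)^2}\|\partial_x^{n+1}E\|+\frac1{\gamma^2}\sum_{j=1}^{n-1}c_{n,j}U_jU_{n-j}\Big)\dd s .
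\]
By Lemma \ref{field}, the inequalities $\omega_j,\omega_{n-j}\leq\omega_n$ and Lemma \ref{wt}(ii), the integrand is at most
\[
\Big(\frac1{120}+\frac{30}{60^2}\Big)\gamma^2\omega_n^2A_n=\frac1{60}\gamma^2\omega_nA_n' .
\]
As $\gamma^2\omega_n$ is nondecreasing in time, the integral is at most $(\gamma^2\omega_nA_n)(t)/60$.
\end{proof}

\begin{lemma}\label{density}
For all $n\geq0$ and $t\geq0$,
\[
R_n(t):=\frac{\gamma^{n+1}}{(n!)^2}\int_\R\|\partial_x^n\sigma(\cdot,a,t)\|\dd a\leq\eps A_n .
\]
\end{lemma}

\begin{proof}
At $t=0$ we have $\partial_x^n\sigma=((\partial_x+\partial_v)^nf_0)(x,x-a)$. For almost every $a$, this function of $x$ lies in $W^{1,1}(\R)$. The inequality $\|h\|\leq\frac12\|h'\|_{L^1}$ and \eqref{data} thus give
\[
R_n(0)\leq\frac{\|(\partial_x+\partial_v)^{n+1}f_0\|_{L^1_{x,v}}}{2(n!)^2}\leq\eps .
\]
Suppose that the bound holds for the indices $0,\dots,n-1$; for $n=0$ this assumes nothing. Apply \eqref{transport} to \eqref{eqs} with $p=n+1$, and integrate in $a$. By Lemma \ref{velocity}, the inequality $\omega_j\leq\omega_n$ and Lemma \ref{wt}(ii),
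\[
R_n(t)\leq\eps+\int_0^t\frac1{\gamma^2}\sum_{j=1}^nc_{n,j}U_jR_{n-j}\dd s
\leq\eps+\frac{30\,\eps}{60}\int_0^t\omega_nA_n\dd s\leq\eps A_n(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Lemma \ref{density} allows us to differentiate \eqref{rep} under the integral sign any number of times. Hence $\rho_*$ is smooth in $x$, and
\[
\|\partial_x^n\rho_*(t)\|\leq\frac{(n!)^2R_n(t)}{\gamma(t)^{n+1}}\leq\frac{\eps\,(n!)^2A_n(t)}{\gamma(t)^{n+1}}.\qedhere
\]
\end{proof}

\end{document}
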